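# Large-time asymptotics for the defocusing Manakov system on a nonzero background without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the long-time behavior, in the soliton region, of every smooth solution of the defocusing Manakov system whose initial value approaches parallel nonzero boundary values exponentially fast. No hypothesis is placed on the scattering data. The solution is a modulated multisoliton, built from dark solitons and from dark–bright solitons of any order, plus an explicit dispersive term. The description is uniform in every closed subcone, including the ray $x=0$. The scattering coefficient $a_{11}$ can have real zeros. Near the ray of such a zero the dispersive term has exact order $(\log t/t)^{1/2}$ instead of $t^{-1/2}$, and we compute its amplitude and phase.

## 1 Introduction

The Manakov system [1] is the integrable two-component nonlinear Schrödinger (NLS) equation. It models polarized light in fibers and binary Bose–Einstein condensates. In the defocusing case its solitons live on a nonzero background. The inverse scattering transform for such backgrounds goes back to Zakharov and Shabat [2] for one component. For two components it was constructed by Prinari, Ablowitz and Biondini [3] and by Biondini and Kraus [4].

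Long-time asymptotics are extracted from the associated Riemann–Hilbert (RH) problem by the Deift–Zhou method [5]. Cuccagna and Jenkins [6] treated the soliton region of the scalar equation. Geng, Zhang and Wei [7] treated the Manakov system and found a dispersive term of order $t^{-1/2}$ that has no scalar counterpart. They assume that:

- all zeros of $a_{11}$ are simple and lie on a circle;
- the residue constants have a prescribed sign;
- $a_{11}$ has poles at the branch points.

Their formulas also exclude the rays near $x=0$. Zhang, Geng, Li and Liu [8] studied the edge of the soliton region, allowing simple dark–bright eigenvalues but no real or multiple zeros.

We remove all of these restrictions on the result of [7]. After a scaling and a constant unitary transformation, the problem is
$$i\mathbf q_t+\mathbf q_{xx}+2(1-|\mathbf q|^2)\mathbf q=0,\qquad \mathbf q\to\mathbf q_\pm\ (x\to\pm\infty),\qquad \mathbf q_+=(0,1)^\top,\quad \mathbf q_-=e^{i\vartheta}\mathbf q_+ .\tag{1.1}$$
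Put $\xi=x/(2t)$. The soliton region is $|\xi|<1$. Three difficulties arise.

**(a)** A real zero of $a_{11}$, called a spectral singularity, is a pole of the jump matrix. When it meets the stationary point, the parabolic-cylinder approximation fails. For the scalar focusing NLS equation on a zero background, Kamvissis [9] found decay of order $(\log t/t)^{1/2}$ in this situation, by reduction to a genus-zero problem. We show that the same mechanism acts in the *defocusing* vector equation. We use a $g$-function [10] and Airy parametrices [11], with estimates that are uniform across the singular ray.

**(b)** As $\xi\to0$, the stationary points $\xi$ and $1/\xi$ approach the points where the RH problem is singular and normalized. We work in the coordinate $z/(1+z^2)$, in which these become one regular point. The lack of analyticity there is handled by $\bar\partial$-extensions [12].

**(c)** Eigenvalues may be multiple and may share a velocity. As in [13], the outer parametrix is the full multisoliton. An identity of vanishing-lemma type [14] bounds it independently of the norming constants.

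### 1.1 The preparation

**Basic notation.** We write $f^*(z)=\overline{f(\bar z)}$. The symbols $e_j$ and $e_{ij}$ denote unit vectors and matrix units, and $M_j$ is the $j$th column of $M$. Put
$$L(f)=\begin{pmatrix}1&0\\ f&1\end{pmatrix},\qquad U(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad [f](z)=\operatorname{diag}\Big(f(z),\frac1{f(z)f(1/z)},f(1/z)\Big),$$
and $\sigma_3=\operatorname{diag}(1,-1)$, $\gamma=1-z^{-2}$. A function is *flat* at a point if it vanishes there to infinite order. Fix $\xi_0\in(0,1)$. Constants may depend on $\xi_0$ and on the initial value.

**Assumption 1.1.** The function $\mathbf q$ is a smooth solution of (1.1). The differences $\mathbf q-\mathbf q_\pm$ and their derivatives decrease rapidly as $x\to\pm\infty$, locally uniformly in $t$. Moreover, $|\mathbf q(x,0)-\mathbf q_\pm|\le Ce^{-c|x|}$ for $\pm x>0$.

**Remark 1.2.** This is the exponentially decaying class of [7], with smoothness taken to mean $C^\infty$ with rapidly decreasing derivatives. Only the initial value has to decay exponentially.

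Let $A=(a_{ij})$ be the scattering matrix of Section 2, and let $A^{-1}=(b_{ij})$. By Proposition 2.1, the set $\mathcal S$ of real zeros of $a_{11}$ is a finite subset of $(-1,1)\setminus\{0\}$. Put $d(\xi)=\min\{1,\operatorname{dist}(\xi,\mathcal S)\}$. On $(-1,1)$ define
$$h=\begin{cases}1+|a_{31}|^2,&z\le0,\\ 1+|a_{13}|^2,&z>0,\end{cases}\qquad r=\begin{cases}a_{21}/a_{11},&z\le0,\\ -b_{21}b_{33}/(a_{11}h),&z>0,\end{cases}\qquad \nu=\frac1{2\pi}\log\frac h{|a_{11}|^2},$$
and set $\nu=0$ elsewhere. Let $T=\Delta\delta$, where
$$\Delta(z)=\exp\frac1{2\pi i}\Big(\int_0^1\frac{\log h(s)}{s-z}ds+\int_1^\infty\frac{\log|a_{11}(s)|^2}{s-z}ds\Big),\qquad \delta(z)=\exp\Big(i\int_\xi^1\frac{\nu(s)}{s-z}ds\Big).$$
With $\pm$ denoting boundary values from above and below, put
$$g(z)=\frac z{\sqrt{1-z^2}},\qquad \rho(z)=g(z)\,r(z)\,\Delta_+(z)^2\,T_-(1/z),\qquad D=\operatorname{diag}\big(T(0)^{-1},T(0)\big).$$
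Then $1+|\rho|^2=e^{2\pi\nu}$, $\rho(0)=0$ and $|T(0)|=1$.

Let $M_{sol}$ solve the pure-soliton RH problem 3.3, whose data are the discrete data of $\mathbf q$ modified by $T$. Put
$$\mathbf q_{sol}=-i\lim_{z\to\infty}z\big((M_{sol})_{21},(M_{sol})_{31}\big)^\top,\qquad G=\operatorname{diag}(g,1,z),\qquad \widehat M=M_{sol}G .$$
For $v\in\mathbb C$ and $\mu\in\mathbb R$ define
$$P_1=\begin{pmatrix}i\mu&-\bar v\\ v&-i\mu\end{pmatrix},\qquad Y=\widehat M(\xi)(P_1\oplus0)\widehat M(\xi)^{-1},\qquad \mathbf q_{rad}[v,\mu]=-i\gamma(\xi)\begin{pmatrix}Y_{21}\\Y_{31}\end{pmatrix}.\tag{1.2}$$

### 1.2 Main results

**Theorem 1.3 (Asymptotics away from the singular rays).** Under Assumption 1.1 there is $K\ge1$ such that, as $t\to\infty$,
$$\mathbf q(x,t)=D\big(\mathbf q_{sol}+\mathbf q_{rad}[v,0]\big)+O\big(d(\xi)^{-K}t^{-1}\log t\big),\tag{1.3}$$
uniformly for $|\xi|\le\xi_0$ with $d(\xi)\ge t^{-1/(8K)}$. Here $v=\sqrt{\nu(\xi)/(2t)}\,e^{i\Psi_{reg}}$ and
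$$\Psi_{reg}=t\xi^2+\nu(\xi)\log\big(2t(1-\xi)^2\big)+2\int_\xi^1\frac{\nu(s)-\nu(\xi)}{s-\xi}ds+\arg\rho(\xi)-\arg\Gamma(1+i\nu(\xi))+\frac\pi4 .$$
At $\xi=0$ the term $\mathbf q_{rad}$ is defined by continuity.

Now let $s_*\in\mathcal S$ be a zero of order $m$. The function
$$a(z)=\exp\Big(i\int_{-1}^1\frac{\nu(s)}{s-z}ds\Big),\qquad \operatorname{Im}z>0,$$
continues holomorphically to $s_*$ and has a zero of order $m$ there. Indeed, $\nu(s)+\frac m\pi\log|s-s_*|$ is real analytic near $s_*$. The product $b=\rho a$ is holomorphic at $s_*$, and $aa^*+bb^*=1$.

**Theorem 1.4 (Asymptotics near a singular ray).** Under Assumption 1.1, let $\eta>0$ be the unique root of
$$t\eta^2=\frac m\pi\log\frac1{(\xi-s_*)^2+\eta^2}.\tag{1.4}$$
Then, as $t\to\infty$, uniformly for $|\xi|\le\xi_0$ with $|\xi-s_*|\le t^{-1/(8K)}$,
$$\mathbf q(x,t)=D\big(\mathbf q_{sol}+\mathbf q_{rad}[v,\mu]\big)+O\big((t\log t)^{-1/2}\big).\tag{1.5}$$
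Here $v=\frac\eta2e^{i\Psi_{sing}}$, and
$$\Psi_{sing}=t\xi^2+\frac{t\eta^2}2+\arg b(\xi)+\int_{-1}^1\frac{\nu(s)\,ds}{\sqrt{(s-\xi)^2+\eta^2}},$$
$$\mu=\frac12\int_{-1}^1\nu(s)\Big(\frac{s-\xi}{\sqrt{(s-\xi)^2+\eta^2}}-\operatorname{sgn}(s-\xi)\Big)ds .$$
In this range $\eta\asymp(\log t/t)^{1/2}$ and $\mu=O(\eta)$.

The two theorems together cover $|\xi|\le\xi_0$, with an error that is uniformly $o(t^{-1/2})$. Between the solitons they simplify. Let $\mathcal B(z)=\prod(z-z')/(z-\overline{z'})$, taken with multiplicity over the zeros $z'\in\mathbb C_+$ of $a_{11}$ with $\operatorname{Re}z'>\xi$. Put $e^{i\alpha}=T(0)\mathcal B(0)$.

**Corollary 1.5.** (i) Suppose $|x-2t\operatorname{Re}z'|\ge\log^2t$ for all zeros $z'\in\mathbb C_+$ of $a_{11}$. Then, up to the errors in (1.3) and (1.5),
$$q_1=-ie^{-i\alpha}\mathcal B(\xi)^2\mathcal B(1/\xi)\frac{\sqrt{1-\xi^2}}\xi\,v,\qquad q_2=e^{i\alpha}\Big(1+\frac{i\mu}\xi\Big).$$
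(ii) Suppose $\pm\xi_0\notin\mathcal S$. If $\mathcal S$ does not meet $[-\xi_0,\xi_0]$, then $\sup_{|\xi|\le\xi_0}|\mathbf q-D\mathbf q_{sol}|=O(t^{-1/2})$. Otherwise this supremum has exact order $(\log t/t)^{1/2}$. For each real zero $s_*$ of order $m$,
$$\lim_{t\to\infty}\sqrt{\frac t{\log t}}\,\big|q_1(2s_*t+t^{1/4},t)\big|=\frac{\sqrt{1-s_*^2}}{|s_*|}\sqrt{\frac m{4\pi}} .$$

*Proof.* For (i), insert Lemma 3.4(ii) into (1.2) and use $E_+^{-1}e_1=\gamma^{-1}(1,0,-i/z)^\top$. The upper bounds in (ii) follow from the theorems and Lemma 3.4(i). The points $x=2s_*t+t^{1/4}$ satisfy the hypothesis of (i) for large $t$. There (1.4) gives $t\eta^2\sim\frac m\pi\log t$, and the first component of $\mathbf q_{sol}$ is negligible. This proves the limit and the lower bound. ∎

The second alternative does occur.

**Proposition 1.6.** For every $s_*\in(-1,1)\setminus\{0\}$ there is a smooth initial value, equal to $\mathbf q_\pm$ outside $[0,1]$, with $a_{11}(s_*)=0$.

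**Remark 1.7.** Under the hypotheses of [7] the set $\mathcal S$ is empty. Theorem 1.3 then gives the dispersive amplitude and the error $O(t^{-1}\log t)$ of [7] on all of $|\xi|\le\xi_0$. Uniformity near $\xi=0$ was left open there. The function $\nu$ of [7] is our $-\nu$. The sign condition assumed in [7] holds automatically, by Proposition 2.1(iv).

Section 2 sets up the RH problem and Section 3 proves the theorems. Appendices A–C treat the direct problem, the pure-soliton problem and the local models.

## 2 A Riemann–Hilbert formulation

We first recall the direct problem from [4], in the notation of [7]. The Lax pair is
$$\Phi_x=(-ikJ+Q)\Phi,\qquad \Phi_t=\big(2ik^2J-iJ(Q_x-Q^2+1)-2kQ\big)\Phi,$$
with $J=\operatorname{diag}(1,-1,-1)$ and $Q=\left(\begin{smallmatrix}0&\mathbf q^\dagger\\ \mathbf q&0\end{smallmatrix}\right)$. Put $k=\frac12(z+1/z)$, $\lambda=\frac12(z-1/z)$, $H=\operatorname{diag}(\gamma,-1,-\gamma)$, and
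$$E_+=\begin{pmatrix}1&0&-i/z\\0&1&0\\ i/z&0&1\end{pmatrix},\qquad E_-=\operatorname{diag}(1,e^{-i\vartheta},e^{i\vartheta})E_+,\qquad \Pi=\begin{pmatrix}0&0&-i/z\\0&1&0\\ i/z&0&0\end{pmatrix}.$$
Let $\Theta=\operatorname{diag}(\theta_1,\theta_2,\theta_3)$, where $\theta_3=-\theta_1=i\lambda(x-2kt)$ and $\theta_2=ikx-i(k^2+\lambda^2)t$. With $\theta_{ij}=\theta_i-\theta_j$,
$$\theta:=\theta_{21}=izx-iz^2t,\qquad \theta_{23}(z)=\theta(1/z).$$

For real $z\ne0,\pm1$, the Jost solutions $\Phi_\pm$ behave like $E_\pm e^\Theta$ as $x\to\pm\infty$. They satisfy $\Phi_-=\Phi_+A(z)$ with $\det A=1$, and
$$\Phi_\pm(z)=\Phi_\pm(1/z)\Pi(z),\qquad \Phi_\pm^\dagger J\Phi_\pm=H,\qquad A^{-1}=H^{-1}A^\dagger H.\tag{2.1}$$
In particular, $a_{33}(z)=a_{11}(1/z)$, $b_{jj}=\bar a_{jj}$, and
$$|a_{11}|^2-|a_{21}|^2/\gamma=1+|a_{31}|^2,\qquad |a_{11}|^2-\gamma|a_{12}|^2=1+|a_{13}|^2.\tag{2.2}$$

The functions $\Phi_{-1},\Phi_{+3},a_{11},b_{33}$ are holomorphic in $\mathbb C_+$. So is $b_{33}\Phi_{+2}-b_{32}\Phi_{+3}$, which equals $J(\Phi_{-3}^*\times\Phi_{+1}^*)$ times a nonvanishing scalar. The analogous statements hold in $\mathbb C_-$. Hence the boundary values
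$$M_+e^\Theta=\Big(\frac{\Phi_{-1}}{a_{11}},\ \Phi_{+2}-\frac{b_{32}}{b_{33}}\Phi_{+3},\ \Phi_{+3}\Big),\qquad M_-e^\Theta=\Big(\Phi_{+1},\ \Phi_{+2}-\frac{b_{12}}{b_{11}}\Phi_{+1},\ \frac{\Phi_{-3}}{a_{33}}\Big)$$
define a matrix $M$ that is meromorphic off $\mathbb R$. It satisfies
$$\det M=\gamma,\qquad M(z)=M(1/z)\Pi(z),\qquad M(\bar z)^\dagger JM(z)=H.\tag{2.3}$$
Also $M\to I$ as $z\to\infty$. Along the imaginary axis,
$$M_1=e_1+z^{-1}(\bullet,\,iq_1,\,iq_2)^\top+o(z^{-1}),\tag{2.4}$$
where $\bullet$ is an entry that we do not need. The next result replaces the spectral hypotheses of [7].

**Proposition 2.1.** Under Assumption 1.1 the following hold.

(i) $\Phi_\pm$ and $\gamma A$ continue holomorphically to a neighborhood of $\mathbb R\setminus\{0\}$.

(ii) $A$ is $C^\infty$ at $z=0$, and $|a_{11}(0)|=|a_{33}(0)|=1$. The entries $a_{13},a_{31},a_{23},a_{32}$ are flat at $0$.

(iii) $a_{11}$ has finitely many zeros in $\overline{\mathbb C_+}$. They are real zeros in $(-1,1)\setminus\{0\}$, simple nonreal zeros $\zeta_l$ on the unit circle, and zeros $z_j\in\mathbb C_+$ of some orders $m_j$ inside it.

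(iv) There are principal parts $C_j(z)$ of exact order $m_j$ at $z_j$, and constants $\tau_l$ with $\tau_l/\zeta_l<0$, such that
$$M(I-C_je^{\theta}e_{21}),\qquad M(I-\gamma^{-1}C_j^*e^{-\theta}e_{12}),\qquad M\Big(I-\frac{\tau_le^{\theta_{31}}}{z-\zeta_l}e_{31}\Big)\tag{2.5}$$
are holomorphic at $z_j$, $\bar z_j$ and $\zeta_l$, respectively. The only nonreal poles of $M$ are these points and their reciprocals.

The proof is in Appendix A. Since $b_{21}=a_{23}a_{31}-a_{21}a_{33}$, part (ii) shows that the two expressions for $r$ differ by a flat function at $0$. So $r$, $\nu$ and $\rho$ are smooth at $0$. The identity $1+|\rho|^2=e^{2\pi\nu}$ follows from (2.2).

## 3 Long-time asymptotics

We call the range of Theorem 1.3 the *regular case* and that of Theorem 1.4 the *singular case*. Let $\varepsilon_t$ be the corresponding error bound. We assume $\xi\neq0$ and recover $\xi=0$ at the end. The number $\epsilon>0$ is small and fixed.

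### 3.1 First transformation: conjugation and factorization

Put $M^{(1)}=M[T]$. This preserves the symmetry $z\mapsto1/z$, so we work in the closed unit disk. We have
$$\operatorname{Re}\theta=2t\operatorname{Im}z\,(\operatorname{Re}z-\xi),\qquad \operatorname{Re}\theta_{32}=\frac{2t\operatorname{Im}z}{|z|^2}\Big(\frac{\operatorname{Re}z}{|z|^2}-\xi\Big),$$
$$\operatorname{Re}\theta_{31}=2t\operatorname{Im}z\,(1+|z|^{-2})\Big(\frac{1+|z|^{-4}}{1+|z|^{-2}}\operatorname{Re}z-\xi\Big).$$
In the sectors $|\operatorname{Im}z|\le\epsilon|\operatorname{Re}z|$, the last two quantities have the sign of $\operatorname{Im}z\operatorname{Re}z$. Their moduli are at least $ct|\operatorname{Im}z|$, uniformly for $|\xi|\le\xi_0$. The third column can therefore be decoupled in a way that does not depend on $\xi$.

For $-1<z<0$ put
$$F_+=\Big(\Phi_{+1}+\frac{a_{21}}{a_{11}}\Phi_{+2},\ \Phi_{+2},\ \Phi_{+3}\Big),\qquad F_-=\Big(\Phi_{+1},\ \Phi_{+2}-\frac{b_{12}}{b_{11}}\Phi_{+1},\ \Phi_{+3}\Big).$$
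For $0<z<1$ put
$$F_+=\Big(\frac{\Phi_{-1}}{a_{11}},\ \frac{a_{11}\Phi_{-2}-a_{12}\Phi_{-1}}{b_{33}},\ b_{33}\Phi_{-3}\Big),\qquad F_-=\Big(b_{11}\Phi_{-1}+b_{21}\Phi_{-2},\ \frac{a_{33}}{b_{11}}\Phi_{-2},\ \frac{\Phi_{-3}}{a_{33}}\Big).$$

**Lemma 3.1.** We have $M_\pm e^\Theta=F_\pm(I+N_\pm)$. The nonzero entries of $N_\pm$ lie in positions $(3,1),(3,2)$ if $\pm z<0$, and in positions $(1,3),(2,3)$ if $\pm z>0$. They are flat at $0$ and meromorphic near $[-1,1]\setminus\{0\}$. The matrices $X_\pm=F_\pm e^{-\Theta}[T]_\pm(\delta_\pm^{-\sigma_3}\oplus1)G$ satisfy
$$X_+=X_-\big(U(\rho^*e^{-\theta})L(\rho e^\theta)\oplus1\big).\tag{3.1}$$

*Proof.* Expand the columns of $M_\pm e^\Theta$ in the basis $\Phi_+$ for $z<0$, and in the basis $\Phi_-$ for $z>0$. Express the $2\times2$ minors of $A^{-1}$ by entries of $A$. Each entry of $N_\pm$ is then a combination of the flat entries of $A$ and $A^{-1}$. Multiplying out and using (2.1) and (2.2) gives
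$$F_-^{-1}F_+=U(-\bar r/\gamma)\operatorname{diag}(\varpi_1,\varpi_2)L(r)\oplus\varpi_3 .$$
Here $(\varpi_j)=(1,1,1)$ for $z<0$, and $(\varpi_j)=(1/h,\ h/|a_{33}|^2,\ |a_{33}|^2)$ for $z>0$. The $j$th entry of $[T](\delta^{-\sigma_3}\oplus1)$ has jump $1/\varpi_j$. Finally $T^*=1/T$ and $g^2=-1/\gamma$, which gives (3.1). ∎

### 3.2 Second transformation: opening of lenses

We extend $N_\pm$ and $\rho/z$ off the axis. Outside a small disk about $0$ we use their meromorphic continuations. In the disk we use smooth extensions whose $\bar\partial$-derivatives are $O(|\operatorname{Im}z|^n)$ for every $n$. Put
$$f_L=\rho\,\delta^2e^\theta,\qquad f_R=\frac{\rho^*}{1+\rho\rho^*}\,\delta^{-2}e^{-\theta}.$$

In the regular case, let $\Sigma$ be the cross through $\xi$ with slopes $\pm1$. In the singular case, let $\Sigma$ be the segment $[\xi-i\eta,\xi+i\eta]$ with two arms at each endpoint, as specified in Appendix C.2. The arms end at $|\operatorname{Im}z|=\epsilon$ and are oriented from left to right. The parts of the strip $|\operatorname{Im}z|<\epsilon$ to the left and to the right of $\Sigma$ are the lenses.

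Choose two smooth even cutoffs, both equal to $1$ near the real axis. The first, $\chi_a(\arg z)$, is supported in $|\operatorname{Im}z|<\epsilon|\operatorname{Re}z|$. The second, $\chi(\operatorname{Im}z)$, is supported in the strip. Let $W$ equal
$$L(-\chi f_L),\qquad U(-\chi f_R),\qquad U(\chi f_L^*),\qquad L(\chi f_R^*)$$
in the upper left, upper right, lower left and lower right half-lens, respectively, and $I$ elsewhere. In $\mathbb C_\pm$ define
$$M^{(2)}=M\,e^\Theta(I-\chi_aN_\pm)e^{-\Theta}\,[T]\,G(W\oplus1)G^{-1}.$$

One adjustment is needed near $\pm1$. There, with both cutoffs replaced by $1$, this formula reads $M^{(2)}=M^{(1)}W^{tot}$ with $W^{tot}$ unipotent triangular. Near the unit circle we use $M^{(1)}(I+\chi_a(W^{tot}-I))$ instead. We join the two definitions by a radial partition of unity. The two right factors are triangular of the same type and agree near the axis.

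**Lemma 3.2.** (i) $M^{(2)}$ has no jump on $(-1,1)$. It is holomorphic near $\pm1$ and near $\mathcal S\setminus\Sigma$. Its extension by the symmetry $z\mapsto1/z$ has no jump on the unit circle.

(ii) $M^{(2)}G$ is bounded near $0$ and has the jump $V\oplus1$ on $\Sigma$. On the four arms, in the order above, $V$ equals $L(\chi f_L)$, $U(\chi f_R)$, $U(\chi f_L^*)$ and $L(\chi f_R^*)$. On the upper half of the segment, the right value is the left value times $L(f_L)U(-f_R)\oplus 1$. The lower half follows by reflection.

(iii) $\bar\partial(M^{(2)}G)=M^{(2)}G\mathcal A$, where $|\mathcal A|\le C_nt^{-n}|z|^2$ for every $n$. The support of $\mathcal A$ keeps a fixed distance from $\mathcal S$, from $\pm1$ and from the eigenvalues.

*Proof.* Near the axis, $M^{(2)}G=X_\pm(\delta^{\sigma_3}W\oplus1)$. On $(\xi,1)$ we have $\delta_+=\delta_-/(1+|\rho|^2)$. So (3.1), conjugated by $\delta^{\sigma_3}$, becomes $U(f_L^*)L(f_L)$ to the left of $\xi$ and $L(f_R^*)U(f_R)$ to the right. The factor $W$ moves this jump onto $\Sigma$. Boundedness at $0$ follows from (2.3) and the flatness of $N_\pm$.

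At a real zero of order $m$, only the columns $X_{+1}$ and $X_{-2}$ have poles, of order at most $m$. To the left of $\xi$, the first two columns of $M^{(2)}G$ are $X_{-1}\delta$ and $X_{+2}\delta^{-1}$, which are regular. To the right they are $X_{+1}\delta_+$ and $X_{-2}\delta_-^{-1}$. These are regular because $\delta_+$ and $\delta_-^{-1}$ vanish to order $m$.

Near $-1$ we have $M^{(2)}=\Phi_+e^{-\Theta}[T]$. Near $1$ we have $M^{(2)}=\Phi_-e^{-\Theta}[\varrho]$, where $\varrho=T/a_{11}$ in $\mathbb C_+$ and $\varrho=Tb_{11}$ in $\mathbb C_-$. There $T_+/T_-=|a_{11}|^2$, so $\varrho$ has no jump. Also $T_+$ has a pole at $1$ exactly when $a_{11}$ does, so $\varrho$ is holomorphic and nonzero. Both expressions obey the symmetry $z\mapsto 1/z$. Hence $W^{tot}(z)=\Pi(z)^{-1}W^{tot}(1/z)\Pi(z)$, and $\chi_a$ is invariant. This proves (i) and (ii).

Each term of $\mathcal A$ contains a derivative of a cutoff or of an extension. It is therefore $O(|\operatorname{Im}z|^n)$ for every $n$; for $\bar\partial\chi_a$ near $0$ we use the flatness of $N_\pm$. By Section 3.1, it also carries an exponential bounded by $e^{-ct|\operatorname{Im}z|^2}$. The other factors, including $[T]^{\pm1}$, are bounded on the support. This proves (iii). ∎

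### 3.3 The outer parametrix and the local parametrix

**RH problem 3.3 (Pure-soliton problem).** Find a rational matrix $M_{sol}$ such that:

- $M_{sol}(\infty)=I$ and $M_{sol}(z)=M_{sol}(1/z)\Pi(z)$;
- its nonzero poles are among the nonreal poles of $M$;
- $M_{sol}[T]^{-1}$ satisfies the conditions (2.5).

Let $\mathcal D$ be a fixed thin rectangle about $[-\xi_0,\xi_0]$. We take it inside the unit disk, containing a neighborhood of $\Sigma$ and no eigenvalue.

**Lemma 3.4.** (i) RH problem 3.3 has a unique solution, and $\det M_{sol}=\gamma$. The solution is bounded, uniformly in $(x,t)$, away from $0$ and the nonreal poles of $M$. The matrices $\widehat M^{\pm1}$ are holomorphic and uniformly bounded near $\overline{\mathcal D}$, and
$$\widehat M(0)=\Pi_0:=ie_{31}-ie_{13}+e_{22}.$$
(ii) Under the hypothesis of Corollary 1.5(i), $M_{sol}=[\mathcal B](\infty)E_+[\mathcal B]^{-1}+O(t^{-n})$ away from the poles, for every $n$.

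**Lemma 3.5.** There is a $2\times2$ matrix $P$, holomorphic off $\Sigma$, with jump $V$, $P(\infty)=I$ and $\det P=1$. The product $M^{(2)}G(P^{-1}\oplus1)$ has no singularity on $\Sigma$. On the support of $\mathcal A$, $P$ is bounded by a power of $t$. With $v$ and $\mu$ as in the theorems ($\mu=0$ in the regular case),
$$P(z)=I+\frac{P_1}{z-\xi}+O(\varepsilon_t)\quad\text{for }z\in\partial\mathcal D\cup\{0\},\qquad |P_1/\xi|^2\le C\varepsilon_t.\tag{3.2}$$

These lemmas are proved in Appendices B and C.

### 3.4 Final transformation: small-norm RH problem

Write $\mathbf P=P\oplus1$ and $\mathbf P_1=P_1\oplus0$. In the unit disk put
$$\mathcal E=M^{(2)}M_{sol}^{-1}\ \text{ outside }\mathcal D,\qquad \mathcal E=M^{(2)}G\,\mathbf P^{-1}\widehat M^{-1}\ \text{ in }\mathcal D.$$
By symmetry, $\mathcal E$ is a function of $w=z/(1+z^2)$ on the Riemann sphere. It is regular at the eigenvalues, since both factors obey the same pole conditions. At $z=\pm1$ it has at most a simple pole in $z$. A pole in $w$ would have even order in $z$, so there is none. It is bounded at $0$. Thus $\mathcal E$ is bounded, and its only jump is
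$$\mathcal E_{out}=\mathcal E_{in}\widehat M\mathbf P\widehat M^{-1}\quad\text{on }\partial\mathcal D .$$

By (3.2) this jump is holomorphic and close to $I$. So it has a solution $\mathcal E_0$, holomorphic off $\partial\mathcal D$ and equal to $I$ at $w=\infty$. Put
$$Z(z)=\frac{w'(\xi)}{w(z)-w(\xi)}\,Y .$$
Consider the function equal to $I+Z$ outside $\mathcal D$ and to $I+Z-\widehat M\mathbf P_1\widehat M^{-1}/(z-\xi)$ inside. It is holomorphic in both regions and satisfies the jump up to $O(\varepsilon_t)$. Hence
$$\mathcal E_0\widehat M=(I+Z)\widehat M-\frac{\widehat M\mathbf P_1}{z-\xi}+O(\varepsilon_t)\quad\text{near }z=0.\tag{3.3}$$
The remainder is holomorphic, so this estimate may be differentiated.

By Lemmas 3.2(iii), 3.4 and 3.5, $\mathcal E\mathcal E_0^{-1}$ solves a pure $\bar\partial$-problem whose coefficient is compactly supported and $O(t^{-n}|w|^2)$. A Neumann series gives
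$$\mathcal E=\mathcal C\,(I+O(t^{-n}))\,\mathcal E_0\tag{3.4}$$
with a matrix $\mathcal C=\mathcal C(x,t)$. Because of the factor $|w|^2$, the $O(t^{-n})$ term is differentiable at $0$, with derivative $O(t^{-n})$.

### 3.5 Proof of the asymptotic formulas (1.3) and (1.5)

In $\mathcal D$ we have $M^{(2)}G=\mathcal E\widehat M\mathbf P$. Let $z\to0$ along the imaginary axis, where $\chi_a=0$. Since $\rho(0)=0$, the left side tends to $\Pi_0[T](0)=[T](\infty)\Pi_0$. By (3.2)–(3.4), the right side at $0$ is
$$\mathcal C\big((I+Z(0))\Pi_0+\Pi_0\mathbf P_1/\xi+O(\varepsilon_t)\big)\big(I-\mathbf P_1/\xi+O(\varepsilon_t)\big).$$
Since $Z(0)=O(|P_1/\xi|)$, it follows that
$$\mathcal C=[T](\infty)\big(I-Z(0)\big)+O(\varepsilon_t).$$

Now take the third column, on which $W$ and $P$ do not act. By (2.3) and (2.4), its derivative at $0$ is $(\bullet,q_1,q_2)^\top$. Likewise $\widehat M_3(0)=-ie_1$, and the last two entries of $\widehat M_3'(0)$ form $\mathbf q_{sol}$. By (3.3) and (3.4),
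$$(\bullet,q_1,q_2)^\top=\mathcal C\big(\widehat M_3'(0)+(Z\widehat M_3)'(0)\big)+O(\varepsilon_t).$$
We have $Y\widehat M_3(\xi)=0$. So $Z\widehat M_3$ is holomorphic in $\mathcal D$, and its derivative at $0$ is $O(|P_1|)$. Substituting for $\mathcal C$, the terms $Z(0)\widehat M_3'(0)$ cancel, and
$$(\bullet,q_1,q_2)^\top=[T](\infty)\big(\widehat M_3'(0)-iZ'(0)e_1\big)+O(\varepsilon_t).$$
Finally, $Z'(0)=-w'(\xi)w(\xi)^{-2}Y=\gamma(\xi)Y$ and $[T](\infty)=1\oplus D$. This proves (1.3) and (1.5) for $\xi\ne0$.

The quotient $v/\xi$ is continuous at $0$, because $\rho$ is smooth and vanishes there. The first two entries of $\widehat M(\xi)^{-1}e_1$ also vanish at $\xi=0$. So $\mathbf q_{rad}$ is continuous there, and (1.3) extends to $\xi=0$. ∎

## 4 Concluding remarks

Inside the soliton region, the oscillatory block (3.1) has the symmetry of the focusing NLS equation. This is why a defocusing system can have spectral singularities. They are the only obstruction to the $t^{-1/2}$ law for the data considered here.

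The estimates are not uniform as $|\xi|\to1$, where the analysis of [8] takes over. We used exponential decay to ensure that the zeros of $a_{11}$ are finite in number and in order, and to continue the data analytically. Data with slower decay, and systems with more components, are not covered.

## Appendix A Proofs of Propositions 2.1 and 1.6

**Proof of Proposition 2.1(i).** At $t=0$, the exponential decay makes the Volterra series for $\Phi_\pm$ converge near $\mathbb R\setminus\{0\}$. This includes $\pm1$, since the background propagator is entire in $k$. For other $t$, multiply $\Phi_\pm(0,0,z)$ by the fundamental solution of the Lax pair, which is also entire in $k$. Since $\det\Phi_+=\gamma e^{\theta_2}$, the matrix $\gamma A$ is holomorphic.

**Proof of (ii).** Let $\vartheta(x)$ be smooth, equal to $\vartheta$ near $-\infty$ and to $0$ near $+\infty$. Substitute $\Phi=\operatorname{diag}(1,e^{-i\vartheta(x)},e^{i\vartheta(x)})E_+\phi$. Then
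$$\phi_x=\big(i\operatorname{diag}(-\lambda,k,\lambda)+\widetilde Q\big)\phi,$$
where $\widetilde Q$ is Schwartz in $x$ and holomorphic in $1/z$ near $z=\infty$. Split the indices into the blocks $\{1\}$ and $\{2,3\}$. The gaps between the blocks are $z$ and $z-1/z$. Successive substitutions $I+z^{-j}K_j(x)$, with $K_j$ Schwartz, therefore make the off-diagonal blocks $O(z^{-n})$ without changing $A$.

The gap within the second block is $1/z$. So the Volterra series of the diagonal blocks are smooth in $1/z$. In the remaining terms, each derivative in $1/z$ costs at most $z^2$ times a power of $x$. As $n$ is arbitrary, $A$ is smooth in $1/z$ at $z=\infty$, with flat off-diagonal blocks.

At $z=\infty$ the diagonal blocks of $\widetilde Q$ are diagonal and imaginary, so $A(\infty)$ is diagonal and unitary. The symmetry (2.1) transfers these facts to $z=0$. The same series show that $M$, $a_{11}$ and $a_{33}$ approach their limits at $\infty$ uniformly in the relevant closed half-planes.

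**Proof of (iii) and (iv).** Zeros cannot accumulate at $0$ or $\infty$ by the preceding paragraph, nor elsewhere on $\mathbb R$ by (i). By (2.2), $|a_{11}|\ge1$ for real $|z|>1$. This also excludes zeros at $\pm1$.

If $\phi$ and $\psi$ solve the $x$-equation at $k$ and $\overline{k'}$, then
$$\partial_x(\psi^\dagger J\phi)=i(k'-k)\psi^\dagger\phi .\tag{A.1}$$
Moreover, $\gamma a_{11}=\Phi_{+1}(\bar z)^\dagger J\Phi_{-1}(z)$. For $z\in\mathbb C_+$ with $|z|>1$, (A.1) shows that both vectors are $J$-positive. Since $J$ has only one positive eigenvalue, they cannot be $J$-orthogonal. Hence $a_{11}(z)\ne0$.

For $|z|=1$ both vectors are $J$-null, so at a zero $\zeta$ they are parallel. As $\Phi_{+1}(\bar\zeta)=i\zeta\Phi_{+3}(\zeta)$, we get $\Phi_{-1}=c\,\Phi_{+3}$ with $c\ne0$. Differentiating in $k$ and using (A.1) gives $2a_{11}'(\zeta)=-c\bar\zeta\|\Phi_{+3}\|_{L^2}^2$. So the zero is simple, and
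$$\tau=c/a_{11}'(\zeta)=-2\zeta/\|\Phi_{+3}\|_{L^2}^2 .$$
The zero of $b_{33}$ at $\zeta$ is simple too, and $\Phi_{-3}^*\times\Phi_{+1}^*$ vanishes there. Hence $M_2$ is regular at $\zeta$.

At $z_j$ we have $b_{33}\ne0$. By (2.3), columns $2,3$ of $M$ and rows $1,3$ of $M^{-1}$ are holomorphic there. These two rows are independent at $z_j$, and $M_2$ spans their common kernel. Choose a holomorphic vector on which they take the values $1$ and $0$. It differs from $M_1$ by a multiple of $M_2$, which gives the first condition in (2.5).

The order of $C_j$ is $m_j$ because $\Phi_{-1}\neq0$. It does not depend on $(x,t)$ because the columns of $Me^\Theta$ solve the Lax pair. The condition at $\bar z_j$ follows from the last identity in (2.3). ∎

**Proof of Proposition 1.6.** Fix $z=s_*$. For a solution $(\phi_0,\boldsymbol\phi)$ of the $x$-equation, the quotient $\mathbf y=\boldsymbol\phi/\phi_0\in\mathbb C^2$ satisfies
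$$\mathbf y'-2ik\mathbf y=\mathbf q-(\mathbf q^\dagger\mathbf y)\mathbf y .$$
The right side is an invertible real-linear function of $\mathbf q$ when $|\mathbf y|\ne1$. So every smooth path in the connected set $\{|\mathbf y|>1\}$ determines a smooth $\mathbf q$.

For $x\le0$, take the quotient $i\mathbf q_-/s_*$ of the first column of $E_-$. For $x\ge1$, take the quotient of $E_{+3}e^{i\lambda x}+cE_{+2}e^{ikx}$. Its squared norm is $s_*^2(1+|c|^2)$, which exceeds $1$ for large $c$. Join the two pieces smoothly within $\{|\mathbf y|>1\}$. Then $\mathbf q=\mathbf q_\pm$ outside $[0,1]$, and $\Phi_{-1}$ is a combination of $\Phi_{+2}$ and $\Phi_{+3}$. Hence $a_{11}(s_*)=0$. ∎

## Appendix B Unique solvability of the pure-soliton RH problem

By symmetry, each row of $M_{sol}$ has the form $(f_1(z),\,f_2(k),\,-iz^{-1}f_1(1/z))$. Write $f_i=f_i^0+\tilde f_i$, where $f_i^0$ is the corresponding entry of $E_+$. The function $\tilde f_1$ is a sum of principal parts at the points $z_j$ and $\zeta_l$. The function $\tilde f_2$ is a sum of principal parts at the points $k(\bar z_j)\in\mathbb C_+$.

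Put $\widetilde C_j=C_je^\theta T(z)^2T(1/z)$ and $\tilde\tau_l=\tau_l|T(\zeta_l)e^{\theta(\zeta_l)}|^2$. The pole conditions form a square linear system. They say that $f_1-\widetilde C_jf_2$ and $f_2^*-\gamma^{-1}\widetilde C_jf_1^*$ are regular at $z_j$, and that
$$\operatorname{Res}_{\zeta_l}f_1=-i\tilde\tau_l\zeta_l^{-1}f_1(\bar\zeta_l).$$
Since $dk=\frac12\gamma\,dz$, they imply $\operatorname{Res}_{z_j}f_1f_1^*\,dz=2\operatorname{Res}_{k(z_j)}f_2f_2^*\,dk$. Therefore
$$2\pi i\sum_{z\in\mathbb C_+}\operatorname{Res}f_1f_1^*\,dz-4\pi i\sum_{k\in\mathbb C_-}\operatorname{Res}f_2f_2^*\,dk=2\pi\sum_l\frac{\tilde\tau_l}{\zeta_l}|f_1(\bar\zeta_l)|^2\le0 .$$

By the residue theorem, the left side equals $\|\tilde f_1\|^2_{L^2(\mathbb R,dz)}+2\|\tilde f_2\|^2_{L^2(\mathbb R,dk)}$ plus a linear functional of $(\tilde f_1,\tilde f_2)$. This functional depends only on the $f_i^0$. It vanishes for the homogeneous system, which gives unique solvability. In general we obtain $\|\tilde f_1\|+\|\tilde f_2\|\le C$, independently of $\widetilde C_j$ and $\tilde\tau_l$. The unknowns lie in a fixed finite-dimensional space, so $M_{sol}$ is uniformly bounded away from its poles.

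The function $\det M_{sol}/\gamma$ has no poles at the eigenvalues. It is invariant under $z\mapsto1/z$, so it has none at $\pm1$ or $0$. Hence it equals $1$. The symmetry gives $\widehat M(0)=\Pi_0$, and $\det\widehat M=-\sqrt{1-z^2}$. This proves Lemma 3.4(i).

For (ii), consider $M_{sol}[\mathcal B]$. At each zero $z'$ with $\operatorname{Re}z'>\xi$, the factor $[\mathcal B]$ moves the pole to the other column of its condition and inverts the exponential. Since $|e^{\theta(z')}|=e^{-\operatorname{Im}z'(x-2t\operatorname{Re}z')}$, all pole conditions now have coefficients $O(t^Ce^{-c\log^2t})$. By (i), all principal parts away from $0$ are equally small. Thus $M_{sol}[\mathcal B]=[\mathcal B](\infty)E_++O(t^{-n})$. ∎

## Appendix C The model RH problems

We prove Lemma 3.5. Throughout, $u=z-\xi$.

### C.1 The regular case

Put $y=\sqrt{2t}\,u$ and
$$\kappa=\nu(\xi)\log(1-\xi)+\int_\xi^1\frac{\nu(s)-\nu(\xi)}{s-\xi}\,ds .$$
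In $f_L$ and $f_R$, freeze $\rho$ at $\xi$ and replace $\delta$ by $(-u)^{-i\nu(\xi)}e^{i\kappa}$. Call the resulting jump on the infinite cross $V^{PC}$. Its upper left entry is
$$\rho_0(-y)^{-2i\nu(\xi)}e^{-iy^2/2},\qquad \rho_0=\rho(\xi)\,e^{2i\kappa+it\xi^2}(2t)^{i\nu(\xi)}.$$
This is the parabolic-cylinder problem ([5]; [7, Appendix C] with $p=\bar\rho_0$, $q=-\rho_0$). Its solution is $P^{PC}=I+P_1/u+O(u^{-2})$, where $P_1$ has the form (1.2) with $\mu=0$ and
$$v=\sqrt{\nu(\xi)/(2t)}\,\exp i\big(\arg\rho_0+\pi/4-\arg\Gamma(1+i\nu(\xi))\big).$$

We need the bounds $|P^{PC}|\le Ce^{C\nu(\xi)}$ and $|\partial_yP^{PC}|\le Ce^{C\nu(\xi)}(|y|+|y|^{-1})$. The first follows from
$$D_{-c}(y)=\frac{e^{-y^2/4}}{\Gamma(c)}\int_0^\infty s^{c-1}e^{-s^2/2-ys}ds,\qquad c=1\pm i\nu,\ \ 2\pm i\nu,$$
with the path rotated by $\pm\pi/8$, together with the three-term recurrence. The second follows from Weber's equation.

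Now $e^{\nu(\xi)}\le Cd^{-C}$, and the arms stay at distance at least $cd$ from $\mathcal S$. With $K$ increasing finitely many times, we get on the cross
$$|V-V^{PC}|+|u|\,|\partial_u(V-V^{PC})|\le Cd^{-K}|u|\,(1+|\log|u||)\,e^{-ct|u|^2}.$$
So the jump of $P(P^{PC})^{-1}$ is $I+\mathcal J$, where $\mathcal J$ vanishes at the vertex and
$$\|\mathcal J\|_{L^2}\le Cd^{-K}t^{-3/4}\log t,\qquad \|\mathcal J\|_{H^1}\le Cd^{-K}t^{-1/4}\log t\to0 .$$
The Cauchy projections map functions that are $H^1$ on each ray and vanish at the vertex boundedly into piecewise $H^1$ functions [14, 15]. Hence $P$ exists, and
$$|P|\le Cd^{-K},\qquad \|P_--P_-^{PC}\|_{L^2}\le Cd^{-K}t^{-3/4}\log t .$$

For $z\in\partial\mathcal D\cup\{0\}$ write
$$P(z)-I=\frac1{2\pi i}\int_\Sigma P_-(s)\frac{V(s)-I}{s-z}\,ds .$$
The quotient $(V-I)/(s-z)$ has $L^2$ norm at most $Cd^{-K}t^{-1/4}$. It differs from $(V^{PC}-I)/(\xi-z)$ by at most $Cd^{-K}t^{-1}\log t$ in $L^1$. For $z=0$ this holds uniformly as $\xi\to0$, because $\rho(s)/s$ is smooth. Since $\frac1{2\pi i}\int P_-^{PC}(V^{PC}-I)\,ds=-P_1$, the first part of (3.2) follows. The second follows from $\nu(\xi)\le C\xi^2\log t$.

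### C.2 The singular case

Put
$$\ell=\sqrt{(\xi-s_*)^2+\eta^2},\qquad \nu_0=\frac{t\eta^2}2=\frac m\pi\log\frac1\ell .$$
By (1.4), $\ell=O(t^{-c})$ and $\nu_0\asymp\log t$. Hence $\eta/\nu_0\asymp\varepsilon_t$.

Let $R(u)=\sqrt{u^2+\eta^2}$ be the principal branch. Let $\widetilde R=\pm R$ for $\pm\operatorname{Re}u>0$; it is holomorphic off the segment. Write $u=\eta\sinh p$, with $p=p_1+i\phi$ and $|\phi|\le\pi/2$. The upper arms of $\Sigma$ follow $|p_1|=\sqrt3(\pi/2-\phi)$ down to $\phi=\pi/4$, and then the line $\phi=\pi/4$. The lower arms are their reflections.

**Step 1: the $g$-function.** Under the integral sign, $\nu$ stands for $\nu(\xi+\sigma)$. Define
$$\mathfrak g(u)=\frac i2\int\nu\Big[\frac{\operatorname{sgn}\sigma-\widetilde R(u)/R(\sigma)}{\sigma-u}-\frac1{R(\sigma)}\Big]d\sigma-\frac{it}2\Big(u^2-u\widetilde R(u)+\frac{\eta^2}2\Big).$$
This function is holomorphic off the segment and vanishes at infinity. For $\operatorname{Im}u>0$ put
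$$\Omega(u)=iR(u)\Big(\int\frac{\nu\,d\sigma}{R(\sigma)(\sigma-u)}-tu\Big),\qquad \Psi_0=t\xi^2+\frac{t\eta^2}2+\int\frac{\nu\,d\sigma}{R(\sigma)}.$$
Direct substitution gives
$$2\log\delta-2\mathfrak g+\theta=\log a\pm\Omega+i\Psi_0,\qquad\pm\operatorname{Re}u>0.\tag{C.1}$$
With $\sigma=\eta\sinh y$ we also have
$$\Omega=\log a-2i\psi-ituR,\qquad \psi=\frac12\int\nu(\xi+\eta\sinh y)\tanh\frac{y+p}2\,dy.\tag{C.2}$$
The function $\psi$ is holomorphic for $|\phi|<\pi$. So $e^\Omega$ continues across the real axis near $s_*$, and $(e^\Omega)^*=aa^*e^{-\Omega}$.

Let $\beta=be^{i\Psi_0}$. By (C.1), $\widetilde P=Pe^{-\mathfrak g\sigma_3}$ must have the jumps $L(\chi\beta e^{-\Omega})$ and $U(\chi\beta^*e^{-\Omega})$ on the upper left and upper right arms, and their reflections below. Across the segment,
$$\widetilde P_{right}=\widetilde P_{left}\begin{pmatrix}e^\Omega&-\beta^*\\ \beta&(e^\Omega)^*\end{pmatrix}.\tag{C.3}$$

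These jumps are regular at $\xi$ and at $s_*$. On the left, (C.1) and (C.2) show that $\delta e^{-\mathfrak g}$ continues holomorphically to both points. By the proof of Lemma 3.2, so does $M^{(2)}G(e^{-\mathfrak g\sigma_3}\oplus1)$. By (C.3), the same holds on the right. It therefore suffices to construct a bounded $\widetilde P$.

**Step 2: estimates for $\Omega$.** Put $n(y)=\nu(\xi+\eta\sinh y)-\nu_0$. We claim that
$$\int_j^{j+1}|n(y)|\,dy\le C(1+|j|).\tag{C.4}$$
Write $s_*-\xi=\eta\sinh y_*$, so that $\ell=\eta\cosh y_*$. Where $\eta|\sinh y|\le c$,
$$n=-\frac m\pi\log\frac{|\sinh y-\sinh y_*|}{\cosh y_*}+O(1).$$
The quotient lies between $c\min(1,|y-y_*|)$ and $2e^{|y|}$. Where $\eta|\sinh y|>c$, we have $\nu_0\le C|y|$, and $\nu$ has only integrable logarithmic singularities. This proves (C.4).

If $\nu$ is replaced by the constant $\nu_0$, then $\Omega$ becomes $\Omega_0=-\nu_0(\pi+2ip+i\sinh2p)$. Its real part is
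$$\operatorname{Re}\Omega_0=\nu_0(2\phi-\pi+\cosh2p_1\sin2\phi).$$
This is negative on the segment for $\phi<\pi/2$. It is positive on the upper arms away from $u=i\eta$, because $\cosh(2\sqrt3s)\sin2s>2s$ for $0<s\le\pi/4$.

The kernel $\operatorname{Im}\tanh\frac{y+p}2=\sin\phi/(\cosh(y+p_1)+\cos\phi)$ decays exponentially and has integral $2\phi$. Also $|a|\asymp|z-s_*|^m$ and $\ell^m=e^{-\pi\nu_0}$. So (C.2) and (C.4) give
$$|e^\Omega|=\big(|z-s_*|/\ell\big)^m\exp\big(\operatorname{Re}\Omega_0+O(1+|p_1|)\big).$$
On the segment $|z-s_*|\le\ell$, while on the arms $|z-s_*|\ge c\ell$.

Remove the disks $|u\mp i\eta|<c\eta$. On what remains, the entries on the arms are $O(\exp(-c\nu_0e^{2|p_1|}))$, and the diagonal entries in (C.3) are $O(e^{-c\nu_0})$. On the segment and in the disks,
$$\beta=\omega+O(\eta+\ell^{2m}),\qquad \omega=e^{i\Psi_{sing}}.$$

**Step 3: parametrices.** The limiting jump on the segment is $S_\omega=\omega e_{21}-\bar\omega e_{12}$. It is solved by
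$$\mathcal N=\exp\big(\tfrac12\arctan(\eta/u)\,S_\omega\big)=I+\frac\eta{2u}S_\omega+O(\eta^2/u^2).$$

In the upper disk, replace $\beta$, $\beta^*$ and $(e^\Omega)^*$ by $\omega$, $\bar\omega$ and $0$. Put $\widetilde\Omega=\pm\Omega$ for $\pm\operatorname{Re}u>0$, and define $\widetilde\Omega_0$ in the same way. Multiplication on the right by $e^{-\widetilde\Omega\sigma_3/2}$ makes the three jumps equal to $L(\omega)$, $U(\bar\omega)$ and $L(\omega)U(-\bar\omega)$. These are the Stokes relations of the Airy equation.

Moreover, $\widetilde\Omega_0$ equals $\nu_0(u/\eta-i)^{3/2}$ times a fixed nonvanishing holomorphic function of $u/\eta$. So the Airy solution [11] has these constant jumps. On the boundary of the disk it has the form
$$\Psi_{Ai}=\mathcal N_{Ai}\big(I+O(\nu_0^{-1})\big)e^{-\widetilde\Omega_0\sigma_3/2},$$
where $\mathcal N_{Ai}$ has the jump $S_\omega$ and a fourth-root singularity. The difference
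$$\widetilde\Omega_1=\widetilde\Omega-\widetilde\Omega_0=i\widetilde R\int\frac{(\nu-\nu_0)\,d\sigma}{R(\sigma)(\sigma-u)}$$
is bounded in the disk by (C.4), and it changes sign across the segment. Hence $\mathcal Ne^{-\widetilde\Omega_1\sigma_3/2}\mathcal N_{Ai}^{-1}$ is holomorphic in the disk. The local parametrix is
$$\mathcal Ne^{-\widetilde\Omega_1\sigma_3/2}\mathcal N_{Ai}^{-1}\,\Psi_{Ai}\,e^{\widetilde\Omega\sigma_3/2}.$$
It matches $\mathcal N$ to order $\nu_0^{-1}$ and is bounded by a power of $\nu_0$. The replacements above therefore cost only $O(t^{-c})$. The lower disk is treated by reflection.

In the variable $u/\eta$ we now have a small-norm problem on a fixed contour. Its jump is $I+O(\nu_0^{-1})$ in $L^1\cap L^\infty$. So $\widetilde P$ exists, and
$$\widetilde P=\big(I+O(\eta/\nu_0)\big)\mathcal N\quad\text{on }\partial\mathcal D\cup\{0\}.$$
It is bounded on the support of $\mathcal A$, where the jumps are smooth and exponentially small.

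**Step 4: expansion of $\mathfrak g$.** On $|u|=2\eta$, the bracket in the definition of $\mathfrak g$ is $O(\eta/R(\sigma)^2)$. So (C.4) gives $|\mathfrak g|\le C\nu_0$ there. The coefficient of $1/u$ in the Laurent series of $\mathfrak g$ is $i\mu$. Cauchy's estimates then give $\mathfrak g=i\mu/u+O(\nu_0\eta^2)$ for $|u|\ge c$. The kernel defining $\mu$ is odd, so (C.4) also gives
$$\mu=-\frac\eta2\int\operatorname{sgn}(y)\,e^{-|y|}n(y)\,dy=O(\eta).$$
Since $\nu_0\eta^2=o(\eta/\nu_0)$, the matrix $P=\widetilde Pe^{\mathfrak g\sigma_3}$ satisfies (3.2) with $P_1=i\mu\sigma_3+\frac\eta2S_\omega$. This completes the proof of Lemma 3.5. ∎
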